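\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Asymptotics of Christoffel functions]{Szeg\H{o} asymptotics of Christoffel functions on the real line when the logarithmic integral diverges}
\author{Claude}
\date{Autonomous unpublished manuscript}

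\begin{document}

\begin{abstract}
We show that Szeg\H{o}'s formula for the Christoffel functions of Paley--Wiener spaces survives the divergence of the logarithmic integral, once the logarithm of the density is replaced by a subharmonic envelope. For a density that decreases symmetrically to a deep zero, we prove this with no regularity assumptions and with an optimal remainder, and we find exactly how deep the zero may be if the remainder is always to vanish in the limit. This strengthens a 2026 theorem of Gubkin, which gives the order of magnitude of the logarithm of the Christoffel function for regular densities.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Poisson-finite measure $\sigma$ on $\R$, that is, one with $\int(1+x^2)^{-1}d\sigma<\infty$. Let $\PW_{[0,r]}$ be the space of entire functions $\int_0^re^{iwt}g(t)\,dt$ with $g\in L^2[0,r]$. We study the Christoffel function
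\[
m_r(z)=\inf\big\{\|f\|_{L^2(\sigma)}\colon f\in\PW_{[0,r]},\ f(z)=1\big\}.
\]
Let $P_z$ be the Poisson kernel at a point $z$ of the upper half-plane $\Cm_+$. By Krein's version of the Szeg\H{o} theorem, see \cite[Section 8]{Den},
\[
\lim_{r\to\infty}m_r(z)^2=4\pi\Im z\,\exp\int_\R\log\sigma'(x)\,P_z(x)\,dx,
\]
where $\sigma'$ is the density of the absolutely continuous part. If the integral diverges, this says only that $m_r(z)\to0$.

The rate of decay was estimated by Gubkin \cite{Gub}. Let $d\sigma=e^{-H}dx$ with $H(x)=h(|x|)$, where $h$ is continuous, positive and decreasing and $\int_0^1h=\infty$. Define $b$ and $B$ by $h(b)=rb=B$. Theorem 4.1 in \cite{Gub} states that for fixed $z$ with $\Im z\ge1$
\begin{equation}\label{eq:gubkin}
|\log m_r(z)|\simeq\int_\R\min(H,B)P_z\,dx
\end{equation}
under one of two regularity conditions: either $x^2h(x)$ is nondecreasing and $|\log x|=O(h(x))$ at zero, or $\limsup_{a\to\infty}h^{-1}(a)/h^{-1}(2a)<2$.

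We obtain the asymptotics of $m_r$ itself. For this the truncation $\min(H,B)$ has to be replaced by a finer minorant. Given a continuous function $H\colon\R\to[0,\infty]$, let $\U_r$ be the set of subharmonic functions $u$ in $\Cm$ such that $u\le H$ on $\R$ and $u(w)-r|\Im w|$ is bounded above. Put
\[
U_r=\sup\{u\colon u\in\U_r\},\qquad V_r=V_r[H]=U_r|_\R .
\]
We call $V_r$ the \emph{envelope} of $H$. Our main result, Theorem \ref{thm:zero}, says that for \emph{every} $h$ as above and every $z\in\Cm_+$
\begin{equation}\label{eq:main}
m_r(z)^2=4\pi\Im z\,\exp\Big(-\int_\R V_rP_z\,dx+R_r(z)\Big),\qquad |R_r(z)|\ls b\log r .
\end{equation}
The main term is at least of order $rb^2=Bb$. We deduce that $|\log m_r(z)|\sim\frac12\int V_rP_z\,dx$ always holds, and that \eqref{eq:gubkin} needs no regularity conditions.

It is natural to ask whether $R_r(z)\to0$ for every $h$. By \eqref{eq:main} this is so if $\log h(x)=o(1/x)$. Theorem \ref{thm:sharp} shows that this growth condition cannot be relaxed, and that the bound $b\log r$ cannot be improved in general. For convex $h$, on the other hand, no growth condition is needed and the envelope is explicit (Theorem \ref{thm:convex}). For example, $m_r(i)^2\sim2\pi/(er)$ for the density $e^{-\pi/|x|}$.
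\medskip

Formula \eqref{eq:main} is derived from general upper and lower bounds. They concern the measures
\begin{equation}\label{eq:nu}
d\sigma=e^{-H}d\nu,\qquad \nu\text{ is Poisson-finite},\qquad \nu'(x)\gs(1+x^2)^{-1},
\end{equation}
where $H\colon\R\to[0,\infty]$ is continuous and has thick sublevel sets: for some $N\ge1$,
\begin{equation}\label{T}\tag{T}
\big|\{t\in[x-s,x+s]\colon H(t)\le H(x)+1\}\big|\ge s/N\quad\text{whenever } 0<s\le(2+H(x))^{-N}.
\end{equation}
Condition \eqref{T} holds for $H=h(|x|)$ with any decreasing $h$. It also holds if $H$ is locally Lipschitz with $|H'|\le C(1+H)^C$ on the set $\{H<\infty\}$. So the density may have infinitely many deep zeros, or decay at infinity. For all such measures we prove in Corollary \ref{cor:general} that either $m_r$ vanishes identically in $\Cm_+$ for $r\ge 2$, or
\[
\log m_r(z)^2=-\int_\R V_rP_z\,dx+O\big(\log(r+|z|)\big)
\]
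uniformly up to the real line. The same corollary gives the remainder $o(1)$ under a bound on the variation of $H$. Weights that violate \eqref{T} are not treated here; the one-sided estimate \cite[Theorem 2.1]{Gub} does not require this condition.
\medskip

Estimate \eqref{eq:gubkin} is modelled on the work of Borichev, Kononova and Sodin \cite{BKS} on the unit circle. They suggested that potential theory with an external field should give more precise results, though probably under much stronger regularity assumptions. Precise asymptotics outside the Szeg\H{o} class are known for orthogonal polynomials with regular exponential weights, see Levin and Lubinsky \cite{LL}, and for Pollaczek-type weights on the circle, see the account of Rosenblatt's theorem and its extensions in \cite{BG}. The opposite direction, from monotone recurrence coefficients to the weight, is studied in \cite{KLS}.

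Several of our tools are classical. Extremal subharmonic functions like $U_r$ appear in the work of Levin \cite{Lev} and Koosis \cite{Koo}. The discretization in Lemma \ref{lem:atom} follows Totik \cite{Tot}; see \cite{BH,Ber} for related constructions on the line. The numbers $a_t$ in Theorem \ref{thm:convex} are analogues of the Mhaskar--Rakhmanov--Saff numbers, and \eqref{eq:BR} is an analogue of a formula of Buyarov and Rakhmanov \cite{BR}. The steps that allow us to avoid regularity are Lemmas \ref{lem:gaps} and \ref{lem:main}. The first bounds the size of the set $\{V_r<H\}$, and the second builds an almost extremal function with no information on the structure of this set.
\medskip

\paragraph{\textbf{Notation.}}
We write $A\ls B$ for $A\le CB$, $A\simeq B$ for a two-sided estimate, and $A\sim B$ if $A/B\to1$. Constants never depend on $r$. In statements about $R_r(z)$ the point $z\in\Cm_+$ is fixed and constants may depend on it. We set $P_z(t)=\Im z/(\pi|t-z|^2)$, $p_s=P_{is}$ and $H_B=\min(H,B)$. The function $\Po v$ equals $\int vP_w\,dx$ at the points $w\in\Cm_+$ and $\bar w$, and equals $v$ on $\R$. The disc with centre $x$ and radius $s$ is $D(x,s)$. For a measure $\lambda$ we put $\|\lambda\|_*=\sup_x|\lambda|([x,x+1])$, and for a function $g$ we put $\|g\|_*=\|g\,dx\|_*$.

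\section{Upper bounds}

We start with the basic properties of the envelope. They hold for every continuous $H\colon\R\to[0,\infty]$ and are proved in Section \ref{sec:env}.

\begin{lemma}\label{lem:env}
\begin{enumerate}
\item[$(a)$] $V_r\le V_{r'}\le(r'/r)V_r$ for $r\le r'$, and $V_r[H_B]\uparrow V_r[H]$ as $B\to\infty$.
\item[$(b)$] $U_r(w)=r|\Im w|+\Po V_r(w)$, and $U_r(x+it)$ is nondecreasing in $t\ge0$.
\item[$(c)$] If $V_r$ is bounded, then $U_r$ is continuous, belongs to $\U_r$, and is harmonic outside the closed set $S_r=\{x\in\R\colon V_r(x)=H(x)\}$.
\end{enumerate}
\end{lemma}

In this section and the next we assume \eqref{eq:nu}, \eqref{T} and $r\ge2$. Put $Q_r=r+\Po V_r(i)$. Harnack's inequality for $|\Im w|\ge1$ and the monotonicity in $(b)$ for $|\Im w|<1$ give
\begin{equation}\label{eq:growth}
\Po V_r(w)\ls Q_r(1+|w|)^2,\qquad w\in\Cm .
\end{equation}
If $V_1$ is bounded, then $M_r=\sup V_r\le rM_1$, and we define
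\begin{gather*}
G_r=\R\setminus S_r,\qquad \epsilon_r=\frac{1+M_r+\|dH_{M_r}\|_*}{r},\\
R_r(z)=\log\frac{m_r(z)^2}{4\pi\Im z}+\int_\R(V_r-\log\nu')P_z\,dx .
\end{gather*}
Thus $\|dH_{M_r}\|_*$ is the supremum of the variations of $\min(H,M_r)$ over unit intervals. It is assumed to be finite whenever $\epsilon_r$ appears.

\begin{thm}\label{thm:upper}
\begin{enumerate}
\item[$(i)$] If $Q_r<\infty$ and $\Im z\ge0$, then, with $C$ depending only on $N$ and $\nu$,
\[
-\log m_r(z)^2\le\Po V_r(z)+C\log(Q_r+|z|).
\]
\item[$(ii)$] If $V_1$ is bounded, then $-R_r(z)\le C\epsilon_r\log r+\int_{G_r}\log\nu'\,P_z\,dx$.
\end{enumerate}
\end{thm}

The proof uses three lemmas. The first is a form of the two-constants theorem.

\begin{lemma}\label{lem:two}
Let $u$ be subharmonic in $D(x,2s)$, and let $u\le0$ on a closed set $Z\subset[x-s,x+s]$ with $|Z|\ge\kappa s$. Then, with an absolute constant $c>0$,
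\[
\sup_{D(x,s)}u^+\le\Big(1-\frac{c}{\log(4/\kappa)}\Big)\sup_{D(x,2s)}u^+ .
\]
\end{lemma}

\begin{proof}
Let $g$ be the Green potential in $D(x,2s)$ of the normalized length on $Z$. It is continuous, harmonic off $Z$, and zero on the boundary circle. Also $\max g\ls\log(4/\kappa)$, and $g\ge\log(5/4)$ in $D(x,s)$. By the maximum principle, $u^+\le(1-g/\max g)\sup u^+$.
\end{proof}

\begin{lemma}\label{lem:local}
There is $C_1=C_1(N)\ge2N$ with the following property. Let $u$ be subharmonic in $\Cm$ with $u\le H$ on $\R$. If $u(x)=H(x)$ and $u\le A$ in $D(x,1)$, where $A\ge2$, then $u\le u(x)+2$ in $D(x,A^{-C_1})$.
\end{lemma}

\begin{proof}
Since $H(x)\le A$, condition \eqref{T} applies with $s_k=2^{-k}A^{-2N}$, $k\ge0$. Repeated use of Lemma \ref{lem:two} gives $u-H(x)-1\le(1-c_N)^kA$ in $D(x,s_k)$ with $c_N>0$. The right-hand side is at most $1$ for some $k\ls\log A$.
\end{proof}

\begin{lemma}\label{lem:gaps}
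Let $V_1$ be bounded, and put $D_s=(V_r-p_s*V_r)/s$ for $s>0$. Then $D_s\le r$ and, with absolute constants,
\[
\|dV_r\|_*\ls r\epsilon_r,\qquad\|1_{\{D_s>r/2\}}\|_*\ls\epsilon_r,\qquad\|1_{G_r}\|_*\ls\epsilon_r .
\]
\end{lemma}

\begin{proof}
We drop the index $r$. By Lemma \ref{lem:env},
\begin{equation}\label{eq:Ds}
D_s(x)=r-\frac{U(x+is)-U(x)}{s}\le r .
\end{equation}
Near a point $x\in G$ the function $U$ is harmonic, and $t\mapsto U(x+it)$ has a minimum at $0$. Hence $V$ is concave on each component of $G$. On a bounded component $(\alpha,\beta)$ we have $V\le H_M$, with equality at the ends. So the variation of $V$ there, which is $2\max_{[\alpha,\beta]} V-V(\alpha)-V(\beta)$, does not exceed that of $H_M$. Given a partition of a unit interval $I$, add to it the ends (lying in $I$) of the components that contain its points. We have $V=H_M$ on $S$, and at most two components meet $I$ without lying in it. Therefore the variation of $V$ on $I$ is at most $\|dH_M\|_*+4M$. This is the first estimate.

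Let $\chi$ be the trapezoidal function equal to $1$ on $I$ and to $0$ outside the concentric interval of length $3$. The function $v=\chi V$ has total variation $O(r\epsilon)$. Since $v\le V$ with equality on $I$, we have $D_s\le(v-p_s*v)/s$ on $I$. Taking Fourier transforms, we see that the last function is the Hilbert transform of $s^{-1}\int_0^sp_t*dv\,dt$, whose $L^1$ norm is $O(r\epsilon)$. Kolmogorov's weak type inequality gives $|I\cap\{D_s>r/2\}|\ls\epsilon$.

Finally, \eqref{eq:Ds} shows that $D_s\to r$ on $G$ as $s\to0$, and the third estimate follows from the second by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
$(i)$ The function
\begin{equation}\label{eq:phi}
\phi(w)=\frac{1-e^{iw-1}}{w+i}
\end{equation}
belongs to $\PW_{[0,1]}$, and $|\phi(w)|\simeq(1+|w|)^{-1}$ for $\Im w\ge0$. Fix an integer $n\ge C_1+1$ and put $\delta=(Q_r+|z|)^{-3}$, $r'=r+n\delta$. For a nonzero $f\in\PW_{[0,r]}$ let
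\[
F(w)=f(w)\phi(\delta w)^ne^{-ir'w/2}.
\]
The function $|F|^2e^{-H}$ attains its maximum $\Lambda>0$ on $\R$ at some point $x$. Then $u=\log(|F|^2/\Lambda)$ belongs to $\U_{r'}$ and $u(x)=H(x)$. By Lemma \ref{lem:env} and \eqref{eq:growth}, we have $u\le A:=CQ_r(1+|x|)^2$ in $D(x,1)$. Lemma \ref{lem:local} gives $|F|\le e|F(x)|$ in $D(x,\rho)$, where $\rho=A^{-C_1}$. By the Schwarz lemma, $|F|\ge|F(x)|/2$ in $D(x,\rho/10)$. Now \eqref{T} and \eqref{eq:nu} yield
\[
\Lambda\rho\ls\int_{x-1}^{x+1}|F|^2e^{-H}dt\ls\frac{1+x^2}{(1+\delta|x|)^{2n}}\|f\|^2_{L^2(\sigma)},
\]
and so $\Lambda\ls Q_r^{C_1}\delta^{-2n}\|f\|_{L^2(\sigma)}^2$. The inequality $u(z)\le U_{r'}(z)$ reads
\[
|f(z)|^2|\phi(\delta z)|^{2n}\le\Lambda e^{\Po V_{r'}(z)}.
\]
Here $|\phi(\delta z)|\simeq1$, and $\Po V_{r'}(z)\le(1+n\delta/r)\Po V_r(z)\le\Po V_r(z)+C$ by \eqref{eq:growth}. This proves $(i)$.

$(ii)$ Let $f\in\PW_{[0,r]}$ and $\|f\|_{L^2(\sigma)}=1$. Since $f\in H^2(\Cm_+)$,
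\[
\log|f(z)|^2-\Po V_r(z)\le\int_\R\log\big(|f|^2e^{-V_r}\big)P_z\,dx .
\]
By $(i)$ at real points, the logarithm on the right is at most $C\log(r+|x|)$. So by Lemma \ref{lem:gaps} the integral over $G_r$ is at most $C\epsilon_r\log r$. On $S_r$ we have $V_r=H$, and we apply the inequality $\log t\le t-1$ to $t=|f|^2e^{-H}\nu'/P_z$. It bounds the integral over $S_r$ by
\[
\int_{G_r}P_z\,dx+\int_{S_r}P_z\log P_z\,dx-\int_{S_r}\log\nu'\,P_z\,dx .
\]
Since $\int_\R P_z\log P_z\,dx=-\log(4\pi\Im z)$, Lemma \ref{lem:gaps} shows that the first two terms add up to $-\log(4\pi\Im z)+O(\epsilon_r)$. It remains to take the supremum over $f$.
\end{proof}

\section{Lower bounds}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[$(i)$] If $Q_r=\infty$, then $m_r=0$ in $\Cm_+$. If $Q_r<\infty$ and $\Im z\ge0$, then, with $C$ depending only on $N$ and $\nu$,
\[
-\log m_r(z)^2\ge\Po V_r(z)-C\log(Q_r+|z|).
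\]
\item[$(ii)$] If $V_1$ is bounded and $d\nu=dx$, then $R_r(z)\le C\epsilon_r\log r$.
\item[$(iii)$] If $V_1$ is bounded and $\epsilon_r\log r\to0$, then $\limsup_{r\to\infty}R_r(z)\le0$ for every $\nu$.
\end{enumerate}
\end{thm}

We first construct an entire function $E$ such that $|E|^2$ is within a polynomial factor of $e^{U_r}$ in the lower half-plane. Then we use $E$ to turn an outer function into an element of $\PW_{[0,r]}$. The correction is so small that the polynomial factor does no harm.

\subsection{Entire functions of prescribed size}
Let $U$ be a continuous subharmonic function in $\Cm$ such that $\mu=\Delta U/(4\pi)$ is supported on $\R$. This measure has no atoms. Suppose that its support is covered by compact intervals $I_j$ with disjoint interiors, with $\mu(I_j)=1$ and with lengths $\ell_j\le L$, where $L\ge1$. Put
\[
\xi_j=\int_{I_j}t\,d\mu(t),\qquad T_j(w)=\int_{I_j}\log\Big|\frac{w-\xi_j-i\ell_j}{w-t}\Big|^2d\mu(t),\qquad T=\sum_jT_j .
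\]
For real $x$ let $d_j=\dist(x,I_j)$. Taylor's formula at $\xi_j$ and the triangle inequality give, respectively,
\begin{equation}\label{eq:Tj}
T_j(x)\ls\frac{\ell_j^2}{d_j^2},\qquad T_j(x)\le2\int_{I_j}\log\Big(1+\frac{2\ell_j}{|x-t|}\Big)d\mu(t).
\end{equation}

\begin{lemma}\label{lem:atom}
There is an entire function $E$ with $\log|E|^2=U+T$. We have $T\ge0$ for $\Im w\le0$, and $T\le\Po(T|_\R)$ in $\Cm$. If $x\in\R$, $0<\rho\le1$ and $\int\log^+\frac{\rho}{|x-t|}\,d\mu(t)\le2$, then $T(x)\ls\log(2L/\rho)$ with an absolute constant.
\end{lemma}

\begin{proof}
For $w$ in a compact set and distant $I_j$, Taylor's formula gives $|T_j(w)|\ls\ell_j(L+|\Im w|)/\xi_j^2$. So the tails of the series converge locally uniformly, and $\Delta(U+T)$ is $4\pi$ times the sum of unit masses at the points $\xi_j+i\ell_j$. This gives $E$.

For $\Im w\le0$ we have
\[
\int_{I_j}|w-t|^2d\mu(t)\le|w-\xi_j|^2+\ell_j^2\le|w-\xi_j-i\ell_j|^2,
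\]
so $T_j(w)\ge0$ by Jensen's inequality. In the lower half-plane $T_j$ is harmonic, continuous up to $\R$ (because $U$ is continuous), and zero at infinity. Hence it equals the Poisson integral of its boundary values there. Also $T_j(\bar w)\le T_j(w)$ for $\Im w\le0$. Summing over $j$ we get $T\le\Po(T|_\R)$.

By the first estimate in \eqref{eq:Tj}, the terms with $d_j>L$ contribute $O(1)$ to $T(x)$. For $t\in I_j$ we have $\max(|x-t|,\rho)\ge(d_j+\rho)/2$, so the second estimate gives
\[
T_j(x)-2\int_{I_j}\log^+\frac{\rho}{|x-t|}\,d\mu(t)\le2\log\Big(1+\frac{4\ell_j}{d_j+\rho}\Big)\le8\int_{I_j}\frac{dt}{|x-t|+\rho}.
\]
It remains to sum this over the intervals with $d_j\le L$.
\end{proof}

Let $V_r$ be bounded and put $\mu_r=\Delta U_r/(4\pi)$. If $x\in\R$ and $U_r\le A$ in $D(x,2)$, where $A\ge2$, then
\begin{equation}\label{eq:mass}
\int\log^+\frac{\rho}{|x-t|}\,d\mu_r(t)\le1\qquad\text{for }\rho=A^{-C_1}/2 .
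\end{equation}
Indeed, $\mu_r$ is supported on $S_r$, so we may assume that the point $x'\in S_r$ nearest to $x$ satisfies $|x-x'|<1$. Lemma \ref{lem:local} and Jensen's formula give $\int\log^+\frac{2\rho}{|x'-t|}\,d\mu_r(t)\le1$, and $|x'-t|\le2|x-t|$ on $S_r$.

Suppose now that $V_1$ is bounded. Then we can take $A=Cr$ for all $x$. If $\mu_r([x-\ell,x+\ell])\le1$ and $\ell\ge1$, Jensen's formula for the circles of radii $1$ and $\ell$ gives $2r\ell/\pi\le Cr+2\log\ell$, whence $\ell\ls1$. So Lemma \ref{lem:atom} applies to $U_r$ with $L\ls1$ and yields an entire function $E$ such that
\begin{equation}\label{eq:E}
|E|^2\le Ke^{U_r}\ \text{ in }\Cm,\qquad|E|^2\ge e^{U_r}\ \text{ for }\Im w\le0,
\end{equation}
where $1\le K\le r^C$.

\subsection{Correction of outer functions}

\begin{lemma}\label{lem:main}
Let $V_1$ be bounded, let $E$ satisfy \eqref{eq:E}, and fix $z\in\Cm_+$. For $0<s\le\Im z/2$ put $\eta=(2Ke^{-rs})^{1/2}$. There are $f\in\PW_{[0,r]}$ and a function $g$ on $\R$ with $\|g\|_2\le\eta$ and $\|g\|_\infty\le\eta/\sqrt s$ such that
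\[
|f|e^{-V_r/2}\le\sqrt{P_z}+g\ \text{ on }\R,\qquad|f(z)|\ge\frac{e^{\Po V_r(z)/2}}{\sqrt{4\pi\Im z}}\big(e^{-C\epsilon_rrs}-\eta\big).
\]
The constant $C$ depends only on $z$.
\end{lemma}

\begin{proof}
We drop the index $r$ and put $\Gamma=\R-is$. The first step is to find a harmonic function $W$ in $\{\Im w>-2s\}$, bounded in $\{\Im w\ge-s\}$, such that
\begin{equation}\label{eq:W}
W\le V\ \text{ on }\R,\qquad W\le U\ \text{ on }\Gamma,\qquad W(z)\ge\Po V(z)-C\epsilon rs .
\end{equation}
Let $\delta_0$ be the unit mass at zero. The measures
\[
k_1=2p_{2s}-p_{4s}-\delta_0,\qquad k_2=3p_s-p_{3s}-2\delta_0
\]
have total mass zero, and their densities are $O(s^3/x^4)$ for $|x|\ge s$. So their primitives are $O(sp_s)$, and integration by parts gives
\begin{equation}\label{eq:k}
|k_1*V|+|k_2*V|\ls s\,p_s*|dV| .
\end{equation}
Put $q=(2V-2p_s*V-rs)^+$. By Lemma \ref{lem:gaps}, $q\le rs\,1_{\{D_s>r/2\}}$ and $\|q\|_*\ls\epsilon rs$. The oscillations of $V$ and of $p_s*V$ on $[x-s,x+s]$ are $O\big(s(p_s*|dV|)(x)\big)$. Comparing $q(x)$ with the mean of $q$ over this interval, we obtain
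\begin{equation}\label{eq:q}
q\ls p_s*\psi,\qquad\text{where } \psi=q\,dx+s|dV|,\quad\|\psi\|_*\ls\epsilon rs .
\end{equation}
With a large absolute constant $C_0$ define
\[
W(x+it)=\big((2p_{t+2s}-p_{t+4s})*V\big)(x)-C_0(p_{t+2s}*\psi)(x),\qquad t>-2s .
\]
On $\R$ we have $V-W=C_0p_{2s}*\psi-k_1*V$. Since $p_s\le2p_{2s}$, \eqref{eq:k} gives $0\le V-W\le2C_0p_{2s}*\psi$. Hence $\|V-W\|_*\ls\epsilon rs$, and the first and third claims in \eqref{eq:W} follow. Next, $U(x-is)=rs+(p_s*V)(x)$, so on $\Gamma$
\[
W-U=k_2*V+(2V-2p_s*V-rs)-C_0p_s*\psi\le0
\]
by \eqref{eq:k} and \eqref{eq:q}. This proves \eqref{eq:W}.

Let $\Omega$ be analytic in $\{\Im w>-2s\}$ with $|\Omega|^2=e^W$, and put
\[
f_0(w)=\sqrt{\frac{\Im z}{\pi}}\,\frac{\Omega(w)}{w-\bar z},\qquad E_1(w)=E(w)e^{irw/2}.
\]
The function $f_0$ belongs to the Hardy space $H^2$ above $\Gamma$. By \eqref{eq:E}, $E_1$ is bounded above $\Gamma$, $E_1e^{-irw}$ is bounded below $\Gamma$, and $|E_1|^2\ge e^{U+rs}$ on $\Gamma$. By \eqref{eq:W}, the function $\Phi=f_0/E_1$ satisfies $\|\Phi\|^2_{L^2(\Gamma)}\le2e^{-rs}$. Let $\Phi_+$ and $\Phi_-$ be its orthogonal projections onto the Hardy spaces above and below $\Gamma$. On $\Gamma$ define
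\[
f=f_0-E_1\Phi_+=E_1\Phi_- .
\]
The first expression shows that the spectrum of $f$ lies in $[0,\infty)$, and the second that it lies in $(-\infty,r]$. So $f$ extends to an element of $\PW_{[0,r]}$, and the first expression is valid above $\Gamma$.

For $\Im w\ge0$ we have
\[
|E_1(w)|^2\le Ke^{\Po V(w)},\qquad\sqrt K\,|\Phi_+(w)|\le\frac{\eta}{\sqrt{4\pi(\Im w+s)}},
\]
and $\sqrt K\|\Phi_+\|_{L^2(\R)}\le\eta$. Moreover, $|f_0|^2=e^WP_z$ on $\R$ and $|f_0(z)|^2=e^{W(z)}/(4\pi\Im z)$. The lemma follows from \eqref{eq:W}, with $g=\sqrt K|\Phi_+|$.
\end{proof}

Let $d\nu=dx$, and let $\epsilon_r$ be smaller than a suitable constant. Since $\epsilon_r\ge1/r$, this forces $r$ to be large, so we may take $rs=4\log(2K/\epsilon_r)$ whenever $K\le r^C$. Then $\eta e^{C\epsilon_rrs}\le\epsilon_r$ and $\|f\|_{L^2(\sigma)}\le1+\epsilon_r$. Hence
\begin{equation}\label{eq:RK}
R_r(z)\le C\epsilon_r\log(2K/\epsilon_r).
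\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}
$(i)$ First let $H$ be bounded. For an integer $n$ to be chosen, put
\[
\delta=\frac{(Q_r+|z|)^{-3}}{n+1},\qquad U(w)=\Big(1-\frac{(n+1)\delta}{r}\Big)U_r(w)+\delta|\Im w| .
\]
Then $\frac{\delta}{2\pi}dx\le\mu\le\mu_r+\frac{\delta}{2\pi}dx$. By \eqref{eq:growth} and \eqref{eq:mass}, Lemma \ref{lem:atom} applies with $L=2\pi/\delta$ and $\rho=(Q_r+|x|)^{-C}$. It gives $T(w)\le C_2\log(Q_r+\delta^{-1}+|w|)$, first on $\R$ and then in $\Cm$, where $C_2$ depends only on $N$. Choose $n\ge C_2/2+1$ and, with $\phi$ from \eqref{eq:phi}, set
\[
f(w)=\overline{E(\bar w)}\,e^{i(r-n\delta)w/2}\phi(\delta w)^n .
\]
On $\R$ we have $|f|^2\le(Q_r/\delta)^Ce^{V_r}/(1+x^2)$. Since $U(w)=(r-n\delta)|\Im w|+O(1)$, the Paley--Wiener theorem gives $f\in\PW_{[0,r]}$. Furthermore, $\|f\|^2_{L^2(\sigma)}\ls(Q_r/\delta)^C$. Since $T(\bar z)\ge0$, \eqref{eq:growth} yields
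\[
|f(z)|^2\gs\exp\big((1-(n+1)\delta/r)\Po V_r(z)\big)\gs e^{\Po V_r(z)} .
\]
This proves the inequality for bounded $H$.

In general, $H_B$ satisfies \eqref{T} with the same $N$, and $\sigma\le e^{-H_B}\nu$. We apply the inequality to $H_B$ and let $B\to\infty$, using Lemma \ref{lem:env}$(a)$. If $Q_r=\infty$ and $z\in\Cm_+$, the right-hand side tends to $+\infty$ by Harnack's inequality.

$(ii)$ For small $\epsilon_r$ this is \eqref{eq:RK} with $K\le r^C$. For $\epsilon_r\gs1$ it follows from $(i)$.

$(iii)$ Transplanted to $\Cm_+$, Szeg\H{o}'s theorem \cite[Chapter IV]{Gar} states that
\[
\inf\int_\R|g_0|^2P_z\,d\nu=\exp\int_\R\log\nu'\,P_z\,dx,
\]
where $g_0$ runs over the polynomials in $(w-z)/(w-\bar z)$ with $g_0(z)=1$. Such a $g_0$ has the form $c+\int_0^\infty e^{iwt}k(t)\,dt$ with $k\in L^1$. Truncate this integral, multiply by $(e^{i\delta w}-1)/(i\delta w)$ with small $\delta>0$, and normalize at $z$. This shows that the infimum is also approached by functions $g_0\in\PW_{[0,L]}\cap L^2(\nu)$, $L<\infty$, with $g_0(z)=1$. Fix one of them.

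Apply Lemma \ref{lem:main} with $rs=C'\log r$, where $C'$ is so large that $\eta/\sqrt s\to0$. Then $fg_0\in\PW_{[0,r+L]}$ and
\[
\|fg_0\|_{L^2(\sigma)}\le\|g_0\sqrt{P_z}\|_{L^2(\nu)}+o(1),\qquad|f(z)|^2\ge(1-o(1))\frac{e^{\Po V_r(z)}}{4\pi\Im z}.
\]
Since $V_{r+L}\le V_r+LM_r/r=V_r+o(1)$ uniformly, the claim follows. \qed
\medskip

We have $Q_1\le Q_r\le rQ_1$ and $\log\nu'\in L^1(P_z\,dx)$. So Theorems \ref{thm:upper} and \ref{thm:lower}, together with Lemma \ref{lem:gaps}, give the following.

\begin{corol}\label{cor:general}
Assume \eqref{eq:nu} and \eqref{T}, and let $r\ge2$. If $\Po V_1(i)=\infty$, then $m_r=0$ in $\Cm_+$. Otherwise
\[
\big|\log m_r(z)^2+\Po V_r(z)\big|\ls\log(r+|z|)\qquad\text{uniformly for }\Im z\ge0 .
\]
If $V_1$ is bounded and $d\nu=dx$, then $|R_r(z)|\ls\epsilon_r\log r$. If $V_1$ is bounded and $\epsilon_r\log r\to0$, then for every $\nu$ as in \eqref{eq:nu} and every $z\in\Cm_+$
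\begin{equation}\label{eq:szego}
m_r(z)^2\sim4\pi\Im z\,\exp\int_\R(\log\nu'-V_r)P_z\,dx,\qquad r\to\infty .
\end{equation}
\end{corol}

The condition on $\epsilon_r$ is easy to check. If $\{H\le B\}$ fills a fixed portion of every interval of length $\ell$, then Lemma \ref{lem:two} and the bound $u(w)\le\sup_\R u+r|\Im w|$ for $u\in\U_r$ give $M_r\le B+Cr\ell$. Let $p>0$ and $\ell=r^{-1/(p+1)}$. For $H=|\sin x|^{-p}$ we get $\epsilon_r\ls\ell$. For $H=\dist(x,\mathcal C)^{-p}$, where $\mathcal C$ is the ternary Cantor set, we get $\epsilon_r\ls\ell^{1-\log2/\log3}$. So \eqref{eq:szego} holds in both cases.

\section{Examples. Densities with a single deep zero}

In this section $h\colon(0,\infty)\to[0,\infty)$ is continuous and nonincreasing, $\int_0^1h=\infty$, and
\[
H(x)=h(|x|),\qquad H(0)=\infty,\qquad d\sigma=e^{-H}dx .
\]
A zero at another point reduces to this case by translation. The numbers $b=b_r$ and $B$ are defined by $h(b)=rb=B$, so that $b\to0$ and $B\to\infty$ as $r\to\infty$. We use the Martin function
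\[
\Ma_a(w)=\big|\Im\sqrt{w^2-a^2}\big|=|\Im w|+\Po\big(\sqrt{(a^2-x^2)^+}\big)(w).
\]
It is subharmonic in $\Cm$ and harmonic outside $\{x\in\R\colon|x|\ge a\}$.

\begin{thm}\label{thm:zero}
For every such $h$, every $z\in\Cm_+$ and all large $r$,
\[
m_r(z)^2=4\pi\Im z\,\exp\big(-\Po V_r(z)+R_r(z)\big),\qquad|R_r(z)|\ls b\log r .
\]
In particular, $R_r(z)\to0$ if $x\log h(x)\to0$ as $x\to0$. In all cases $|\log m_r(z)|\sim\frac12\Po V_r(z)$, and
\[
\frac\pi8-o(1)\le\frac{|\log m_r(z)|}{\int_\R H_BP_z\,dx}\le\frac12+\frac\pi8+o(1),\qquad r\to\infty .
\]
\end{thm}

\begin{proof}
Let $u\in\U_r$. The function $u-r\Ma_b$ is bounded above, is subharmonic outside $\{x\in\R\colon|x|\ge b\}$, and is at most $B$ on this set. So it is at most $B$ everywhere, and
\begin{equation}\label{eq:Vup}
V_r(x)\le H_B(x)+r\sqrt{(b^2-x^2)^+}\le2B .
\end{equation}
Thus $\epsilon_r\le(1+6B)/r\ls b$, and Corollary \ref{cor:general} gives the bound for $R_r$. The second claim follows from the identity
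\begin{equation}\label{eq:blog}
b\log r=b\log h(b)+b\log(1/b).
\end{equation}

Since $\int_b^\infty|dh(\alpha)|/\alpha\le B/b=r$, the function $\int_b^\infty\Ma_\alpha(w)|dh(\alpha)|/\alpha$ belongs to $\U_r$. Therefore
\[
\Po V_r(z)\ge\int_b^\infty\!\!\int_{-\alpha}^\alpha\sqrt{1-x^2/\alpha^2}\,P_z\,dx\,|dh(\alpha)|,
\]
while
\[
\Po H_B(z)=h(\infty)+\int_b^\infty\!\!\int_{-\alpha}^\alpha P_z\,dx\,|dh(\alpha)|\to\infty .
\]
The ratio of the inner integrals tends to $\pi/4$ as $\alpha\to0$. Together with \eqref{eq:Vup} this gives
\[
\pi/4-o(1)\le\Po V_r(z)/\Po H_B(z)\le1+\pi/4+o(1).
\]
Finally, $\Po H_B(z)\gs Bb$, so \eqref{eq:blog} shows that $b\log r=o(\Po H_B(z))$.
\end{proof}

\begin{thm}\label{thm:convex}
Suppose in addition that $h$ is convex, and for $t>0$ define $a_t$ by the equation
\[
\frac2\pi\int_{a_t}^\infty\frac{|h'(x)|\,dx}{\sqrt{x^2-a_t^2}}=t .
\]
Then for every $z\in\Cm_+$, as $r\to\infty$,
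\[
m_r(z)^2=4\pi\Im z\,\exp\Big(-h(\infty)-\int_0^r\big(\Ma_{a_t}(z)-\Im z\big)\,dt+O\big(b\log(1/b)\big)\Big).
\]
\end{thm}

\begin{proof}
Let $\lambda=h''$, a positive measure, and put
\begin{equation}\label{eq:theta}
\theta(a)=\frac2\pi\int_a^\infty\frac{|h'(x)|\,dx}{\sqrt{x^2-a^2}}=\frac2\pi\int_{c>a}\int_a^c\frac{c\,d\alpha}{\alpha\sqrt{c^2-\alpha^2}}\,d\lambda(c).
\end{equation}
The function $\theta$ is locally absolutely continuous and decreases from $\infty$ to $0$, strictly while it is positive. So $a_t$ is well defined. By Fubini's theorem, for $x>0$,
\[
h(x)-h(\infty)=\int_x^\infty\frac{\theta(\alpha)\,\alpha\,d\alpha}{\sqrt{\alpha^2-x^2}}=\int_0^\infty\sqrt{(a_t^2-x^2)^+}\,dt .
\]
In particular $\int_0^ra_t\,dt<\infty$. Put $a=a_r$ and $S=\{x\in\R\colon|x|\ge a\}$. Then
\begin{equation}\label{eq:BR}
U_r=h(\infty)+\int_0^r\Ma_{a_t}\,dt .
\end{equation}
Indeed, the right-hand side belongs to $\U_r$, is at least $r|\Im w|$, equals $H$ on $S$, and is harmonic off $S$. By the maximum principle it dominates every element of $\U_r$. From \eqref{eq:Vup} we get $ra\le V_r(0)\le2B$, so $a\le2b$. It remains to prove that $|R_r(z)|\ls b\log(1/b)$.

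By Lemma \ref{lem:doubling} below, \eqref{eq:E} holds with an absolute constant $K$. So \eqref{eq:RK} gives $R_r(z)\le Cb\log(1/b)$.

For the opposite bound, let $\omega$ be the density on $S$ of the harmonic measure of $\Cm\setminus S$ at $z$. Sweeping $P_z\,dx$ out of $(-a,a)$, we get $\omega=P_z+\omega_1$, where
\[
\omega_1(x)=\int_{-a}^a\frac{P_z(t)\sqrt{a^2-t^2}}{\pi|x-t|\sqrt{x^2-a^2}}\,dt\le\frac1{\pi\Im z}\Big(\frac{|x|}{\sqrt{x^2-a^2}}-1\Big).
\]
Let $f\in\PW_{[0,r]}$ and $\|f\|_{L^2(\sigma)}=1$. The function $\log|fe^{-irw/2}|^2-U_r$ is bounded above and subharmonic off $S$. Using Jensen's inequality and then the convexity of $t\log t$, we find
\begin{align*}
\log|f(z)|^2-\Po V_r(z)&\le\int_S\log\big(|f|^2e^{-H}\big)\,\omega\,dx\le\int_S\omega\log\omega\,dx\\
&\le\int_SP_z\log P_z\,dx+\int_S\omega_1(1+\log^+\omega)\,dx\le-\log(4\pi\Im z)+Ca .
\end{align*}
Thus $R_r(z)\ge-Cb$.
\end{proof}

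\begin{corol}
Fix $z\in\Cm_+$ and let $r\to\infty$.
\begin{enumerate}
\item If $h(x)=\pi/x$, then $m_r(i)^2\sim2\pi/(er)$.
\item If $h(x)=x^{-p}$ with $p>1$, and $\gamma_p=2\Gamma(\frac{p+1}2)/\big(\sqrt\pi\,\Gamma(\frac p2)\big)$, then
\[
|\log m_r(z)|\sim\frac{\Im z}{4|z|^2}\,\frac{p+1}{p-1}\,\gamma_p^{2/(p+1)}\,r^{(p-1)/(p+1)} .
\]
\item If $h(x)=\exp(x^{-p})$ with $p>0$, then $\displaystyle|\log m_r(z)|\sim\frac{\Im z}{4|z|^2}\,r(\log r)^{-2/p}$.
\end{enumerate}
\end{corol}

\begin{proof}
In case (1) we have $a_t^2=2/t$ and $\int_0^r(\sqrt{1+2/t}-1)\,dt=1+\log(2r)+o(1)$. In general, $\Ma_a(z)-\Im z\sim a^2\Im z/(2|z|^2)$ as $a\to0$, so $|\log m_r(z)|\sim\frac{\Im z}{4|z|^2}\int_1^ra_t^2\,dt$. In case (2), $\theta(a)=\gamma_pa^{-p-1}$. In case (3), $|h'(\kappa a)|\ls\theta(a)\ls|h'(a)|$ for each fixed $\kappa>1$. Hence $\log\theta(a)\sim a^{-p}$ and $a_t\sim(\log t)^{-1/p}$.
\end{proof}

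Without convexity, the remainder in Theorem \ref{thm:zero} is best possible.

\begin{thm}\label{thm:sharp}
Let $g$ be a positive decreasing function on $(0,\infty)$, and let $x_k\to0$ satisfy $g(x_k)\ge x_k^{-20}$. After passing to a subsequence of $(x_k)$, there are a function $h\le g$ as in Theorem \ref{thm:zero} and numbers $r_k\to\infty$ such that
\[
|R_{r_k}(i)|\gs x_k\log g(x_k)\gs b_{r_k}\log r_k .
\]
In particular, if $\limsup_{x\to0}x\log g(x)>0$, then $R_r(i)\not\to0$ for some $h\le g$.
\end{thm}

\begin{proof}
Write $R_r[H]$ for the value of $R_r(i)$ for the measure $e^{-H}dx$. Call a function a \emph{bump} if it is even, continuous, compactly supported and nonincreasing on $[0,\infty)$. Fix a smooth bump $H_0$, possibly zero. Let $a=x_k$ be small, and put
\[
r_0=\frac{g(a)}{2a}\ge a^{-20},\qquad\delta=r_0^{1/4},\qquad d=r_0^{-1/2},\qquad c=10^{-3}.
\]
We claim that there are $r\in[r_0,2r_0]$ and a bump $A$ supported in $[-a,a]$ such that
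\begin{equation}\label{eq:claim}
A\le r_0a,\qquad\int_\R A\,dx>1,\qquad|R_r[H_0+A]|\ge ca\log r_0 .
\end{equation}

Let $A_1=r_0\sqrt{(a^2-x^2)^+}$ and $H_1=H_0+A_1$. For small $a$, the number $\delta$ exceeds the supremum of the absolute value of the normal derivative of $\Po H_0$, so both functions $\delta|\Im w|\pm\Po H_0$ are subharmonic. Hence $V_{r_0+\delta}[H_1]=H_1$. If $R_{r_0+\delta}[H_1]\ge ca\log r_0$, we take $A=A_1$. Otherwise there is $f\in\PW_{[0,r_0+\delta]}$ with
\begin{equation}\label{eq:f}
f(i)=1,\qquad\int_\R|f|^2e^{-H_1}dx\le4\pi\exp\big(-\Po H_1(i)+ca\log r_0\big).
\end{equation}
In this case we replace a part of $A_1$ by a staircase. This barely changes the envelope but lowers the Christoffel function.

\emph{The staircase.} Let $J=[a/4,a/2]$ and $t_j=\vartheta+jd$, where $\vartheta\in[0,d]$. On every cell $[t_j,t_{j+1}]$ that meets $J$ put $A_2=A_1\circ\tau$. Here $\tau=t_j$ on $[t_j,t_{j+1}-1/r_0]$, and $\tau$ grows linearly to $t_{j+1}$ on the rest of the cell. Put $A_2=A_1$ elsewhere on $[0,\infty)$, extend $A_2$ evenly, and let $H_2=H_0+A_2$. Then $A_2$ is a bump and $A_2\ge A_1$. On the modified cells $r_0/5\le|A_1'|\le r_0$. So for each $x\in J$ the mean of $e^{A_1(x)-A_2(x)}$ over $\vartheta$ is at most $6/(r_0d)$. We fix $\vartheta$ such that
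\begin{equation}\label{eq:J}
\int_J|f|^2e^{-H_2}dx\le6r_0^{-1/2}\int_J|f|^2e^{-H_1}dx .
\end{equation}

\emph{The envelope.} Let $r=r_0+2\delta$, let $U_r$ correspond to $H_2$, and put
\[
u=U_r-r_0\Ma_a+\delta|\Im w|-\Po H_0 .
\]
This function is subharmonic in $D(0,a)$, and $u=V_r[H_2]-H_1\le A_2-A_1$ on $\R$. With $m=\sup_\R u$ we have $u\le m+3\delta|\Im w|$. Suppose that $m>1$. By symmetry, $m$ is attained at a point $x$ of a modified cell $[t_j,t_{j+1}]$. Since $u\le1$ on $[t_j,t_j+1/r_0]$, Lemma \ref{lem:two} with $s=d$ gives
\[
m-1\le(1-c'/\log r_0)(m-1+6\delta d)
\]
with an absolute $c'>0$. So $m-1\ls r_0^{-1/4}\log r_0$. In any case $m\le2$, and
\begin{equation}\label{eq:env2}
\Po\big(V_r[H_2]\big)(i)\le\Po H_1(i)+2a .
\end{equation}

\emph{The Christoffel function.} Fix a smooth $\chi$ supported in $[1/4,1/2]$ with $0\le\chi\le1$ and $\int\chi=1/5$. Let $\Omega$ be an outer function with $|\Omega(x)|=r_0^{\chi(x/a)/20}$. Then $\log|\Omega(i)|^2\ge5ca\log r_0$ and
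\[
\|\Omega''\|_\infty\ls r_0^{1/20}a^{-2}\log^2r_0\le r_0^{3/20}\log^2r_0 .
\]
Fix an even Schwartz function $k$ with integral $1$ and spectrum in $[-1,1]$, and let $F$ be the convolution of $\Omega$ with $\delta k(\delta x)$. The spectrum of $F$ lies in $[0,\delta]$, and $|F-\Omega|\le C\delta^{-2}\|\Omega''\|_\infty\le a$ in the closed upper half-plane. So $fF\in\PW_{[0,r]}$, and by \eqref{eq:J}
\[
\int_\R|fF|^2e^{-H_2}dx\le\big((1+a)^2+24r_0^{-2/5}\big)\int_\R|f|^2e^{-H_1}dx .
\]
Together with \eqref{eq:f} and \eqref{eq:env2} this gives $R_r[H_2]\le-4ca\log r_0+Ca$. Thus $A=A_2$ satisfies \eqref{eq:claim}.

\emph{Iteration.} A uniform perturbation of $H$ of size $\epsilon$ changes $R_r[H]$ by at most $2\epsilon$. So after halving $c$ we may take $A$ in \eqref{eq:claim} to be smooth. Put $H_*=H_0+A$ and keep $r$ fixed. Let $H\ge H_*$ be continuous and coincide with $H_*$ outside $(-a',a')$. The argument for \eqref{eq:Vup} gives $V_r[H_*]\le V_r[H]\le V_r[H_*]+ra'$. Also,
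\[
\int_{-a'}^{a'}|f|^2dx\le a're^{H_*(0)}\int_\R|f|^2e^{-H_*}dx\qquad\text{for all } f\in\PW_{[0,r]} .
\]
Hence $R_r[H]\to R_r[H_*]$ as $a'\to0$, uniformly over such $H$.

Now start with $H_0=0$ and add smooth bumps one by one. Each time choose $a=x_k$ so small that $H_0\le g(a)/2$, and that no increase of the function inside $(-a,a)$ can reduce the remainder found at the previous step by more than half. The sum of the bumps is $h(|x|)$, where $h$ is continuous and nonincreasing, $h\le g$ and $\int_0^1h=\infty$. For each pair $a$, $r$ used in the construction we have $|R_r(i)|\gs a\log r_0$ and $\log r\simeq\log r_0\simeq\log g(a)$. Finally, $h(a)\le g(a)/2\le ra$, so $b_r\le a$.
\end{proof}

\section{Proofs of auxiliary results}

\subsection{Properties of the envelope}\label{sec:env}

\begin{proof}[Proof of Lemma \ref{lem:env}]
We have $\U_r\subset\U_{r'}$, and $(r/r')\,\U_{r'}\subset\U_r$ because $H\ge0$. Every $u\in\U_r$ is bounded above on $\R$, so it is admissible for some $H_B$. This gives $(a)$. By monotone convergence it also reduces $(b)$ to bounded $H$. In $(c)$ we may replace $H$ by $H_B$ with $B>\sup V_r$. So let $H$ be bounded.

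By the maximum principle in the half-planes, every $u\in\U_r$ is dominated by the continuous function $r|\Im w|+\Po H(w)$. Hence the upper semicontinuous regularization of $U_r$ belongs to $\U_r$, and so it equals $U_r$. In particular, $S_r$ is closed. The Poisson modification of $U_r$ in a small disc around a point outside $S_r$ still belongs to $\U_r$, so $U_r$ is harmonic off $S_r$. On $S_r$ it coincides with the continuous function $H$. By the continuity principle for potentials \cite[Theorem 3.1.3]{Ran}, it is continuous in $\Cm$.

Since $r|\Im w|\in\U_r$, the function $U_r-r|\Im w|$ is bounded. It is harmonic in both half-planes, so it equals $\Po V_r$. After mollification in $x$, the derivative $\partial_tU_r(x+it)$ is bounded and harmonic in $\Cm_+$ and continuous up to $\R$. Its boundary values are nonnegative, because the mollified function is subharmonic and even in $t$. So this derivative is nonnegative in $\Cm_+$, and the monotonicity in $(b)$ follows.
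\end{proof}

\subsection{Convex weights and doubling}

\begin{lemma}\label{lem:doubling}
Let $h$ be convex, so that $U_r$ is given by \eqref{eq:BR}. Then there is an entire function $E$ that satisfies \eqref{eq:E} with an absolute constant $K$.
\end{lemma}

\begin{proof}
Put $a=a_r$. We first show that $\mu_r$ is doubling on $[a,\infty)$: adjacent intervals of equal length have comparable measures, with an absolute constant. By \eqref{eq:BR} and \eqref{eq:theta}, the density of $\mu_r$ at $x>a$ is
\begin{gather*}
\frac1{2\pi}\int_a^x\frac{x\,|\theta'(\alpha)|}{\sqrt{x^2-\alpha^2}}\,d\alpha=\frac1{\pi^2}\int_{c>a}k_c(x)\,d\lambda(c),\\
k_c(x)=\int_a^{\min(x,c)}\frac{xc\,d\alpha}{\alpha\sqrt{(x^2-\alpha^2)(c^2-\alpha^2)}} .
\end{gather*}
It suffices to prove that the weights $k_c$ are uniformly doubling, and for this we may rescale so that $a=1$. Put $\xi=x-1$ and $\gamma=c-1$. Integrating in the variable $\alpha^{-2}$, we get
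\[
k_c(x)=\frac12\operatorname{arsinh}\Big(2Y\frac{\xi+\gamma}{|\xi-\gamma|}\Big),\qquad Y=\frac{xc\sqrt{(x+1)(c+1)}}{x+c}\cdot\frac{\sqrt{\xi\gamma}}{\xi+\gamma}.
\]
The first factor of $Y$ is at least $1$, so $Y\gs1$ for $\gamma/4\le\xi\le2\gamma$. Consequently
\[
k_c\simeq w_0+w_1,\qquad w_0=\log(1+Y),\qquad w_1=\log^+\frac{\gamma}{2|\xi-\gamma|}.
\]
Differentiation gives $-1/2\le\xi Y'/Y\le2$. The same bounds follow for $\xi w_0'/w_0$, so $w_0$ is doubling on $\{\xi>0\}$. Let $I$ and $I'$ be adjacent intervals of equal length in this half-line, and let $I'$ meet the support of $w_1$. We have $\int w_1\,d\xi=\gamma$, and the BMO norm of $w_1$ is an absolute constant. Hence
\[
\int_{I'}w_1\,d\xi-\int_Iw_1\,d\xi\ls\min(|I|,\gamma)\ls\int_{I'}w_0\,d\xi\ls\int_Iw_0\,d\xi .
\]
This proves the doubling property. As usual, it implies that for an absolute $\beta>0$ and all intervals $I\subset J\subset[a,\infty)$
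\begin{equation}\label{eq:doub}
(|I|/|J|)^{1/\beta}\ls\mu_r(I)/\mu_r(J)\ls(|I|/|J|)^\beta .
\end{equation}

Split $[a,\infty)$ into consecutive intervals $I_1,I_2,\ldots$ of unit measure, and split $(-\infty,-a]$ symmetrically. Their lengths are bounded, as was shown before \eqref{eq:E}, so Lemma \ref{lem:atom} applies. We have to show that $T\ls1$.

Let $j,k\ge1$, and let $J$ be the convex hull of $I_j\cup I_k$. By \eqref{eq:doub}, $\ell_j/|J|\ls(\ell_k/|J|)^{\beta^2}$. In particular, neighbouring intervals have comparable lengths. Let $x\in I_k$. For $|j-k|\le1$, the second estimate in \eqref{eq:Tj} and the upper bound in \eqref{eq:doub} give $T_j(x)\ls1$. For the other $j$ we have $\ell_k\ls d_j\simeq|J|\simeq|x-t|$ for $t\in I_j$. So the first estimate in \eqref{eq:Tj} gives, with an absolute $c_0>0$,
\[
\sum_{j\ge1,\ |j-k|\ge2}T_j(x)\ls\int_{|x-t|\ge c_0\ell_k}\frac{\ell_k^{\beta^2}\,dt}{|x-t|^{1+\beta^2}}\ls1 .
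\]
Thus the partial sums of $\sum_{j\ge1}T_j$ are bounded above on $[a,\infty)$ by an absolute constant. They are subharmonic off this ray and vanish at infinity, so the same bound holds in $\Cm$. The intervals in $(-\infty,-a]$ are treated in the same way.
\end{proof}

\end{document}
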